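\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\og}{\overline g}
\newcommand{\oo}{\overline\omega}
\newcommand{\orho}{\overline\rho}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Short--time existence and non--existence for the Maslov flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

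\begin{document}

\begin{abstract}
Let $F_0:L^n\to M^{2n}$ be a totally real immersion of a closed manifold into an almost K\"ahler manifold. Lotay and Pacini asked whether the {\em Maslov flow}
\[
\partial_tF=-J\,dF(\xi^\sharp)\,,
\]
where $\xi$ is the Maslov form, always has a short--time solution starting from $F_0$ when $M$ evolves by symplectic curvature flow. We show that this is true if and only if $n\leqslant2$. For surfaces we prove existence and uniqueness in any smoothly evolving almost Hermitian four--manifold. The symbol of the equation has rank one. To deal with this we treat the Maslov form and the cotangent of the K\"ahler angle as independent unknowns, solve the resulting parabolic--transport system, and show that the two constraints are preserved. For $n\geqslant3$ we prove that, in any flat K\"ahler manifold, the smooth totally real immersions from which no smooth solution starts, even locally, are $C^1$--dense. In K\"ahler manifolds both results concern the gradient flow of the $J$--volume.
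\end{abstract}

\maketitle

\section*{AI usage statement}
This paper, including its proofs, was written by an AI system.

\section{Introduction}

Let $(\og_t,J_t,\oo_t)$, $t\in[0,T_0)$, be a smooth family of almost Hermitian structures on a manifold $M^{2n}$, with $\oo=\og(J\cdot,\cdot)$. An immersion $F:L^n\to M$ is {\em totally real} if $F^*TM=dF(TL)\oplus J\,dF(TL)$. We write $g=F^*\og$ and $\sigma=F^*\oo$, so that $F$ is Lagrangian when $\sigma=0$. If $\Omega$ is a local unit $(n,0)$--form and $\widetilde\nabla$ is the Chern connection, then
\[
\widetilde\nabla\Omega=i\alpha\otimes\Omega\qquad\text{ and }\qquad F^*\Omega=e^{i\theta}\mu\,,
\]
for a real $1$--form $\alpha$, a real function $\theta$ and a positive volume form $\mu$ on the (locally oriented) manifold $L$. The {\em $J$--volume form} $\mu$, the Chern--Ricci form $\orho=d\alpha$ and the {\em Maslov form}
\begin{equation}\label{eq:xi}
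\xi=F^*\alpha-d\theta\,,\qquad\text{ which satisfies }\qquad d\xi=F^*\orho\,,
\end{equation}
do not depend on $\Omega$. Building on work of Borrelli~\cite{Borrelli}, Lotay and Pacini~\cite{LP} introduced the {\em Maslov flow}
\begin{equation}\label{eq:MF}
\partial_tF=-J\,dF(\xi^\sharp)\,,
\end{equation}
where $\sharp$ refers to $g$. Its velocity is the unique section $V$ of $J\,dF(TL)$ with $F^*(V\hook\oo)=\xi$. In a K\"ahler manifold it is the {\em $J$--mean curvature flow}, the negative gradient flow of $\int_L\mu$, and on Lagrangians it agrees with mean curvature flow. If $M$ is almost K\"ahler and evolves by the {\em symplectic curvature flow} of Streets and Tian~\cite{ST}, normalized so that $\partial_t\oo=-\orho$, then $\sigma$ is constant in time~\cite{LP}. This extends Smoczyk's theorem on the preservation of the Lagrangian condition~\cite{Smoczyk}.

Equation~\eqref{eq:MF} is not parabolic, even modulo diffeomorphisms: its symbol has rank one on the $n$ directions transverse to $L$. Using Hamilton's existence theorem~\cite{Hamilton}, Lotay and Pacini obtained short--time solutions for Lagrangian initial data, under an Einstein--type condition on $M$, and for general data after a perturbation of the equation. They left as their main open question whether the Maslov flow itself, coupled with symplectic curvature flow, exists for every totally real submanifold~\cite[Section~1]{LP}. Related parabolic flows are studied in~\cite{Behrndt,SW} for Lagrangians and in~\cite{CJL} for totally real submanifolds, but they differ from~\eqref{eq:MF} when $\sigma\neq0$.

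We answer this question in every dimension. Solutions are always understood to be families of totally real immersions which are smooth up to $t=0$.

\begin{theorem}\label{thm:surfaces}
Let $M^4$ carry a smooth family of almost Hermitian structures, let $L$ be a closed surface and let $F_0:L\to M$ be a smooth immersion, totally real with respect to $J_0$. Then, for some $T>0$, equation~\eqref{eq:MF} has a unique solution $F\in C^\infty(L\times[0,T),M)$ with $F(0)=F_0$.
\end{theorem}

\begin{theorem}\label{thm:non}
Let $M$ be a flat K\"ahler manifold of complex dimension $n\geqslant3$, with time--independent structure. Let $F_*:L\to M$ be a smooth totally real immersion and $p\in L$. There are smooth totally real immersions $F_0$, arbitrarily $C^1$--close to $F_*$ and equal to $F_*$ outside an arbitrarily small neighborhood of $p$, with the following property: for no neighborhood $U$ of $p$ and no $T>0$ does equation~\eqref{eq:MF} have a smooth solution on $U\times[0,T)$ with $F(0)=F_0|_U$.
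\end{theorem}

Flat metrics are stationary for symplectic curvature flow, so Theorem~\ref{thm:non} gives counterexamples to the coupled problem. We do not claim non--existence in curved ambient manifolds, nor density in $C^\infty$. Lagrangian initial data do have a solution in every dimension, see Proposition~\ref{prop:lag}.

Theorem~\ref{thm:surfaces} rests on the fact that, on a surface, the degenerate direction is described by a single function, the cotangent of the K\"ahler angle $\kappa=\sigma/\mu$, whose evolution contains no diffusion. In a Ricci--flat K\"ahler surface, for instance,
\[
\partial_t\kappa=|\xi|^2\kappa\,.
\]
We replace $\kappa$ by an independent unknown $r$ and add to the velocity a term in $d(\kappa-r)$ which makes the equation for the surface strictly parabolic. The technique of adjoining such a scalar, and of recovering it from a parabolic equation for the defect, is that used by Catino and Mantegazza~\cite{CM} for the Schouten flow; see also R{\aa}de~\cite{Rade}. In our case one new unknown is not enough, because $dr$ enters the equation for the surface and the estimates lose a derivative. The loss disappears when the Maslov form is adjoined as well.

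The role of the dimension can be seen in the linearized equation for a variation $J\,dF(Y)$. It contains the first--order term $\sigma(\nabla_{\xi^\sharp}Y,\cdot)$, while its second--order part vanishes on divergence--free fields. On such fields the symbol of the first--order term involves the restriction of $\sigma$ to a hyperplane. This restriction is zero if $n=2$, and otherwise produces real eigenvalues of both signs. For Theorem~\ref{thm:non} we test the equation against a growing high--frequency mode, as in the Lax--Mizohata theorem and its nonlinear versions~\cite{Metivier}. Since we have no uniqueness theorem when $n\geqslant3$, this has to be combined with a local weighted estimate, of Agmon--Nirenberg type~\cite{AN}, valid for every hypothetical solution.

In Section~\ref{sec:ext} we set up and solve the extended system. In Section~\ref{sec:con} we show that its constraints are preserved and deduce Theorem~\ref{thm:surfaces}. Section~\ref{sec:non} contains the proof of Theorem~\ref{thm:non}.

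\section{The extended graphical system}\label{sec:ext}

In this section and the next we assume that $L$ is closed and oriented, unless otherwise stated. The operators $\flat$, $\sharp$, $*$ and $d^*$ refer to the induced metric $g$, and $\diver_\mu$ is defined by $\Lie_Y\mu=(\diver_\mu Y)\mu$. We begin with the variation formulas, in any dimension. For a fixed ambient structure they can be found in~\cite{LP,LP2}.

\begin{lemma}[Variation formulas]\label{lem:var}
If $\partial_tF=dF(Z)+J\,dF(Y)$, then
\begin{align}
\partial_t\sigma&=\Lie_Z\sigma-dY^\flat+A_0(Y)\,,\label{eq:vsigma}\\
\partial_t\mu&=\Lie_Z\mu+\bigl(\xi(Y)+A_1(Y)\bigr)\mu\,,\label{eq:vmu}\\
\partial_t\xi&=\Lie_Z\xi-d\bigl(\diver_\mu Y+A_2(Y)\bigr)+A_3(Y)\,,\label{eq:vxi}
\end{align}
where each $A_j(Y)$ is a pointwise affine function of $Y$, with coefficients depending smoothly on $t$ and on the $1$--jet of $F$. If $d\oo=0$, then $A_0(Y)=F^*\partial_t\oo$.
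\end{lemma}
\begin{proof}
The Lie derivatives account for reparametrization, so we may take $Z=0$. Set $V=J\,dF(Y)$. For a time--dependent form $\beta$ on $M$, Cartan's formula reads
\[
\partial_tF^*\beta=dF^*(V\hook\beta)+F^*(\partial_t\beta+V\hook d\beta)\,.
\]
Since $F^*(V\hook\oo)=-Y^\flat$, the choice $\beta=\oo$ gives~\eqref{eq:vsigma}. Since $F^*(V\hook\Omega)=ie^{i\theta}\,Y\hook\mu$, the choice $\beta=\Omega$ gives
\[
\frac{\partial_t\mu}{\mu}+i\partial_t\theta=i\diver_\mu Y-d\theta(Y)+\Theta\,,\qquad\text{ where }\qquad\Theta=\frac{F^*(\partial_t\Omega+V\hook d\Omega)}{F^*\Omega}\,.
\]
Finally, $\partial_tF^*\alpha=d(\alpha(V))+F^*(\partial_t\alpha+V\hook\orho)$. Setting $\alpha_0=\Im\langle\partial_t\Omega,\Omega\rangle/|\Omega|^2$, we obtain~\eqref{eq:vmu} and~\eqref{eq:vxi} with
\[
A_1=\Re\Theta-\alpha(dF(Y))\,,\qquad A_2=\Im\Theta-\alpha(V)-\alpha_0\,,\qquad A_3=F^*(\partial_t\alpha-d\alpha_0+V\hook\orho)\,.
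\]
Replacing $\Omega$ by $e^{i\phi}\Omega$ adds $d\phi$ to $\alpha$, $\partial_t\phi$ to $\alpha_0$ and $d\phi(dF(Y))+i(\partial_t\phi+d\phi(V))$ to $\Theta$. Hence the $A_j$ are globally defined.
\end{proof}

We fix the parametrization by writing immersions as graphs. The map
\[
\Phi(x,w)=\exp^{\og_0}_{F_0(x)}\bigl(J_0\,dF_0(w)\bigr)\,,\qquad w\in T_xL\,,
\]
is a local diffeomorphism near the zero section of $\pi:TL\to L$, and we use it to pull back the ambient structures. Let $\nabla$ be the Levi--Civita connection of the fixed metric $F_0^*\og_0$. There is $\varepsilon>0$ such that, for $t\leqslant\varepsilon$, every section $u$ of $TL$ with $|u|+|\nabla u|\leqslant\varepsilon$ is a totally real immersion. The quantities $g,\sigma,\mu,\xi,A_j$ will now be those of $u$.

For a family of sections the velocity $\partial_tu=du(Z)+J\,du(Y)$ is vertical. Applying $d\pi$, we see that
\begin{equation}\label{eq:graph}
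Z=-BY\quad\text{ and }\quad\partial_tu=PY\,,\qquad\text{ where }\quad B=d\pi\circ J\circ du\,,\quad P=J\circ du-du\circ B\,.
\end{equation}
We regard $B$ and $P$ as endomorphisms of $TL$. They depend smoothly on $t$ and on the $1$--jet $j^1u$, and $P$ is invertible because $u$ is totally real. The {\em graphical Maslov flow} is
\begin{equation}\label{eq:GMF}
\partial_tu=-P\xi^\sharp\qquad\text{ with }\qquad u(0)=0\,.
\end{equation}

For the rest of this section $n=2$. The functions $\kappa=\sigma/\mu$ and $\varrho=\mu/\vol_g>0$ depend only on $t$ and $j^1u$, and Lemma~\ref{lem:var} gives
\begin{equation}\label{eq:vkappa}
\partial_t\kappa=Z(\kappa)+\frac{-dY^\flat+A_0(Y)}{\mu}-\kappa\bigl(\xi(Y)+A_1(Y)\bigr)\,.
\end{equation}
Along~\eqref{eq:GMF} we have $-dY^\flat=d\xi=u^*\orho$, so this is a transport equation. We introduce a $1$--form $\eta$ and a function $r$, which stand for $\xi$ and $\kappa$, and set
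\begin{equation}\label{eq:XWY}
X=-\eta^\sharp\,,\qquad W=-BX\,,\qquad Y=-\bigl(\xi+\varrho*d(\kappa-r)\bigr)^\sharp\,.
\end{equation}
The extended system is
\begin{equation}\label{eq:ext}
\begin{cases}
\partial_tu=PY\\[2pt]
\partial_t\eta=\Lie_W\eta-d\bigl(\diver_\mu X+A_2(X)\bigr)+A_3(X)-d^*(d\eta-u^*\orho)\\[2pt]
\partial_tr=W(r)+\bigl(u^*\orho+A_0(X)\bigr)/\mu-\kappa\bigl(\eta(X)+A_1(X)\bigr)
\end{cases}
\end{equation}
By~\eqref{eq:xi}, \eqref{eq:vxi} and~\eqref{eq:vkappa}, if $u$ solves~\eqref{eq:GMF}, then $(u,\xi,\kappa)$ solves~\eqref{eq:ext}.

\begin{lemma}[Structure of the extended system]\label{lem:structure}
System~\eqref{eq:ext} has the form
\begin{equation}\label{eq:abstract}
\begin{cases}
\partial_tu=a^{ij}\nabla_i\nabla_ju+H(t,j^1u,\nabla r)\\
\partial_t\eta=a^{ij}\nabla_i\nabla_j\eta+G(t,j^3u,j^1\eta)\\
\partial_tr=W^i(t,j^1u,\eta)\nabla_ir+K(t,j^1u,\eta)
\end{cases}
\end{equation}
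where $a^{ij}=a^{ij}(t,j^1u)$ is positive definite, and all the coefficients are smooth for $t\in[0,\varepsilon]$, $|u|+|\nabla u|\leqslant\varepsilon$ and all values of the other arguments.
\end{lemma}
\begin{proof}
We take $a^{ij}=g^{ij}$. The third equation is clearly of this form. In the second, the terms with two derivatives of $\eta$ are those of $-(dd^*+d^*d)\eta$, and at most three derivatives of $u$ occur.

The forms $\xi$ and $d\kappa$ are affine in $\nabla^2u$, with coefficients depending on $t$ and $j^1u$. Hence it is enough to compute the principal symbol of the linearization of $PY$. Consider a variation $\dot u=PY'$, with $t$ and $r$ fixed. We apply~\eqref{eq:vxi} and~\eqref{eq:vkappa} with constant ambient structure. Modulo terms with at most one derivative of $Y'$, they give
\[
\dot\xi\equiv dd^*Y'^\flat\qquad\text{ and }\qquad\varrho*d\dot\kappa\equiv-*d*dY'^\flat=d^*dY'^\flat\,.
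\]
The variations of $g$, $\varrho$ and $P$ are of first order in $Y'$. Therefore $\dot Y^\flat\equiv-(dd^*+d^*d)Y'^\flat$, and the linearization of $PY$ has principal part $g^{ij}\nabla_i\nabla_j\dot u$.
\end{proof}

System~\eqref{eq:abstract} resembles the composite systems of Vol'pert and Khudyaev~\cite{VK}. Because of the third derivatives in $G$, we prove the existence result that we need.

\begin{proposition}\label{prop:ext}
For $u(0)=0$ and any smooth $\eta(0)$ and $r(0)$, system~\eqref{eq:ext} has a unique smooth solution on $L\times[0,T)$ for some $T>0$.
\end{proposition}
\begin{proof}
We use only the form~\eqref{eq:abstract}. Let $(f,h)_k=\int_L\langle(1+\nabla^*\nabla)^kf,h\rangle$, with norm $\|\cdot\|_k$. Then $|(f,h)_k|\leqslant\|f\|_{k+1}\|h\|_{k-1}$, and $(f,h)_k$ differs from $\int_L\langle\nabla^kf,\nabla^kh\rangle$ by $O(\|f\|_k\|h\|_{k-1})$. Integration by parts and Moser's product and commutator estimates~\cite[Chapter~13, Section~3]{Taylor} give, for $k\geqslant2$,
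\begin{equation}\label{eq:garding}
\begin{aligned}
(f,a^{ij}\nabla_i\nabla_jf)_k&\leqslant-c\|f\|_{k+1}^2+C\bigl(\|f\|_k^2+\|a\|_{k-1}^2\bigr)\,,\\
(r,W^i\nabla_ir)_k&\leqslant C\|r\|_k\bigl(\|r\|_k+\|W\|_k\bigr)\,.
\end{aligned}
\end{equation}
The positive constants depend on $k$, on the ellipticity of $a$, on the $C^1$ norms of $a,W,r$ and on the $C^2$ norm of $f$.

Write~\eqref{eq:abstract} as $\partial_t\mathbf u=\mathcal F(t,\mathbf u)$ with $\mathbf u=(u,\eta,r)$ and initial datum $\mathbf u_0$. Let $\Pi_m$ be the spectral projection of $\nabla^*\nabla$ onto $[0,m]$, which is orthogonal for every $(\cdot,\cdot)_k$. For large $m$, we solve the ordinary differential equation
\[
\partial_t\mathbf u=\Pi_m\mathcal F(t,\mathbf u)\qquad\text{ with }\qquad\mathbf u(0)=\Pi_m\mathbf u_0
\]
on the largest interval $[0,T_m]\subset[0,\varepsilon]$ on which
\begin{equation}\label{eq:boot}
|u|+|\nabla u|\leqslant\varepsilon\qquad\text{ and }\qquad\|\mathbf u\|_{C^3}\leqslant\|\mathbf u_0\|_{C^3}+1\,.
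\end{equation}
Fix $k\geqslant3$ and set $\mathcal E=1+\|u\|_k^2+\|\eta\|_{k-1}^2+\|r\|_k^2$. Under~\eqref{eq:boot}, Moser's composition estimate gives
\begin{gather*}
\|a\|_{k-1}+\|H\|_{k-1}\leqslant C\mathcal E^{1/2}\,,\qquad\|G\|_{k-2}\leqslant C\bigl(\mathcal E^{1/2}+\|u\|_{k+1}\bigr)\,,\\
\|W\|_k+\|K\|_k\leqslant C\bigl(1+\|u\|_{k+1}+\|\eta\|_k\bigr)\,.
\end{gather*}
Together with~\eqref{eq:garding}, this yields, with constants independent of $m$,
\begin{equation}\label{eq:energy}
\begin{aligned}
\tfrac{d}{dt}\|u\|_k^2+c\|u\|_{k+1}^2&\leqslant C\mathcal E\,,\\
\tfrac{d}{dt}\|\eta\|_{k-1}^2+c\|\eta\|_k^2&\leqslant C\bigl(\mathcal E+\|u\|_{k+1}^2\bigr)\,,\\
\tfrac{d}{dt}\|r\|_k^2&\leqslant C\mathcal E+C\mathcal E^{1/2}\bigl(\|u\|_{k+1}+\|\eta\|_k\bigr)\,.
\end{aligned}
\end{equation}
We add the last two inequalities to a large multiple of the first. Young's inequality and Gronwall's lemma then bound $\mathcal E$ on $[0,T_m]$, independently of $m$, for every $k$. By the equation, all space and time derivatives of $\mathbf u$ are bounded in the same way. In particular, equality cannot occur in~\eqref{eq:boot} before a time $T>0$ independent of $m$. A subsequence therefore converges in $C^\infty(L\times[0,T])$ to a solution.

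Let $(\hat u,\hat\eta,\hat r)$ be the difference of two smooth solutions. By the mean value theorem, it solves a linear system with smooth coefficients and with the same leading terms $a^{ij}\nabla_i\nabla_j\hat u$, $a^{ij}\nabla_i\nabla_j\hat\eta$ and $W^i\nabla_i\hat r$. The remaining terms are linear in $(j^1\hat u,\nabla\hat r)$, $(j^3\hat u,j^1\hat\eta)$ and $(j^1\hat u,\hat\eta)$, respectively. Integrating by parts once, we get~\eqref{eq:energy} for the difference, with $k=1$ and $\mathcal E=\|\hat u\|_1^2+\|\hat\eta\|_0^2+\|\hat r\|_1^2$. Since $\mathcal E(0)=0$, the two solutions coincide.
\end{proof}

\section{Propagation of the constraints and return to the Maslov flow}\label{sec:con}

We now take as $\eta(0)$ and $r(0)$ the values of $\xi$ and $\kappa$ for the immersion $F_0$.

\begin{proposition}\label{prop:con}
With these initial data, the solution of system~\eqref{eq:ext} satisfies $\eta=\xi$ and $r=\kappa$ on $L\times[0,T)$.
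\end{proposition}
\begin{proof}
Set $z=\kappa-r$ and $\zeta=\xi-\eta$. We work on a compact time interval and denote by $\mathcal O$ any smooth function or $1$--form bounded pointwise by $C(|\zeta|+|dz|)$. By~\eqref{eq:graph} and~\eqref{eq:XWY}, the velocity of $u$ has components $Y=X+Y_1$ and $Z=W+Z_1$, where
\[
Y_1=-(\zeta+\varrho*dz)^\sharp\qquad\text{ and }\qquad Z_1=-BY_1
\]
are both bounded by $C(|\zeta|+|dz|)$. We have
\[
-dY^\flat=u^*\orho+\bigl(\diver_\mu dz^\sharp\bigr)\mu\qquad\text{ and }\qquad Z(\kappa)-W(r)=Z_1(\kappa)+W(z)\,.
\]
Subtracting the third equation of~\eqref{eq:ext} from~\eqref{eq:vkappa}, we obtain
\begin{equation}\label{eq:z}
\partial_tz=\diver_\mu dz^\sharp+\mathcal O\,.
\end{equation}
Next we subtract the second equation of~\eqref{eq:ext} from~\eqref{eq:vxi}. Here $d\eta-u^*\orho=-d\zeta$ and, by Cartan's formula,
\[
\Lie_Z\xi-\Lie_W\eta=\Lie_{Z_1}\xi+\Lie_W\zeta=W\hook d\zeta+d\mathcal O+\mathcal O\,.
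\]
Moreover $\diver_\mu Y_1=d^*\zeta+\mathcal O$, because $*dz$ is coclosed. Hence
\begin{equation}\label{eq:zeta}
\partial_t\zeta=-(dd^*+d^*d)\zeta+W\hook d\zeta+d\mathcal O+\mathcal O\,.
\end{equation}
We multiply~\eqref{eq:z} by $z$ and~\eqref{eq:zeta} by $\zeta$, and integrate by parts. The terms containing $d\zeta$ and $d^*\zeta$ are absorbed by the Hodge Laplacian, and we are left with
\[
\frac{d}{dt}\int_Lz^2\mu+\int_L|dz|^2\mu\leqslant C\int_L\bigl(z^2+|\zeta|^2\bigr)\mu\,,\qquad
\frac{d}{dt}\int_L|\zeta|^2\vol_g\leqslant C\int_L\bigl(|\zeta|^2+|dz|^2\bigr)\mu\,.
\]
Add the second inequality to a large multiple of the first. As $z$ and $\zeta$ vanish at $t=0$, Gronwall's lemma shows that they vanish identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
By Propositions~\ref{prop:ext} and~\ref{prop:con}, we have a smooth solution $u$ of~\eqref{eq:GMF}, that is,
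\[
\partial_tu=du(W)-J\,du(\xi^\sharp)\qquad\text{ with }\qquad W=B\xi^\sharp\,.
\]
Let $\psi_t$ be the diffeomorphisms of $L$ defined by
\begin{equation}\label{eq:ode}
\partial_t\psi=-W\circ\psi\qquad\text{ with }\qquad\psi_0=\Id\,.
\end{equation}
Since $g$ and $\xi$ are natural under reparametrization, $F=\Phi\circ u\circ\psi$ solves~\eqref{eq:MF} with $F(0)=F_0$.

Conversely, let $F$ be any solution with $F(0)=F_0$. For a short time it lifts through $\Phi$ to a family $\widetilde F$ starting at the zero section, and $\psi=\pi\circ\widetilde F$ is a diffeomorphism. The section $u=\widetilde F\circ\psi^{-1}$ is a reparametrization of $\widetilde F$, so its velocity has component $Y=-\xi^\sharp$ and it solves~\eqref{eq:GMF}. Applying $d\pi$ to the equation for $\widetilde F$ shows that $\psi$ solves~\eqref{eq:ode}. Now $(u,\xi,\kappa)$ solves~\eqref{eq:ext}, so $u$ is determined by Proposition~\ref{prop:ext}, and then $\psi$ is determined by~\eqref{eq:ode}. Thus two solutions agree for a short time. The same argument applies from any later time at which they agree, so they agree as long as both exist.

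If $L$ is not orientable, we solve the problem on its orientation double cover. Equation~\eqref{eq:MF} does not involve the orientation. By uniqueness, the solution is invariant under the deck transformation and descends to $L$.
\end{proof}

For Lagrangians no extra unknown is needed. The next result follows by Smoczyk's argument~\cite{Smoczyk,SW}, and we include it to complete the picture.

\begin{proposition}\label{prop:lag}
Let $n\geqslant1$ and suppose that $d\oo=0$ and $\partial_t\oo=-\orho$. If $F_0$ is a Lagrangian immersion of a closed manifold, then~\eqref{eq:MF} has a unique smooth short--time solution starting from $F_0$, and this solution is Lagrangian.
\end{proposition}
\begin{proof}
By~\eqref{eq:xi} and~\eqref{eq:vsigma}, every solution of~\eqref{eq:GMF} satisfies $\partial_t\sigma=\Lie_Z\sigma$, hence $\sigma=0$. It therefore solves the quasilinear second--order equation
\begin{equation}\label{eq:lag}
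\partial_tu=P(d^*\sigma-\xi)^\sharp\qquad\text{ with }\qquad u(0)=0\,.
\end{equation}
At $t=0$ and $u=0$, where $\sigma=0$, Lemma~\ref{lem:var} shows that the linearization of $d^*\sigma-\xi$ in the direction $PY'$ has principal part $-(d^*d+dd^*)Y'^\flat$. So~\eqref{eq:lag} is strongly parabolic for all nearby $1$--jets and has a unique smooth short--time solution~\cite[Chapter~15]{Taylor}. Along it, $d\sigma=0$ and~\eqref{eq:vsigma} give $\partial_t\sigma=-(dd^*+d^*d)\sigma+\Lie_Z\sigma$. Hence $\sigma=0$ and $u$ solves~\eqref{eq:GMF}. The passage to~\eqref{eq:MF}, and to non--orientable $L$, is the same as above.
\end{proof}

\section{Non--existence in higher dimensions}\label{sec:non}

From now on $n\geqslant3$. We first construct an explicit local solution in $\C^n$ with a prescribed non--Lagrangian tangent plane.

Let $\ell:\R^n\to\C^n$ be a linear totally real immersion with $\ell^*\oo\neq0$. Write $\ell^*\oo(y,y')=\langle Sy,y'\rangle$, with $S$ skew--symmetric. After a linear change of coordinates in $\R^n$, we may assume that $\ell$ is isometric and $\langle Se_2,e_3\rangle\neq0$. After a unitary transformation of $\C^n$, we may also assume that $\ell e_2,\dots,\ell e_n$ span $\{0\}\times\C^{n-1}$ over $\C$ and that
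\[
\ell(x)=(ibx_1,Ex)\,,\qquad\text{ with }\qquad0<b\leqslant1\quad\text{ and }\quad E:\R^n\to\C^{n-1}\,.
\]
The block of $S$ corresponding to $e_2,\dots,e_n$ is nonzero and skew--symmetric, so it has an eigenvalue $ic$ with $c>0$. {\em This is where $n\geqslant3$ is used.} If $\nu\in\C^n$ is a corresponding unit eigenvector, then
\begin{equation}\label{eq:nu}
\nu_1=0\,,\qquad\nu\cdot\nu=0\,,\qquad S\nu=ic\nu+c'e_1
\end{equation}
for some $c'\in\C$, where the dot is the complex bilinear product. We extend $E$ complex linearly and set
\[
\Psi(z)=\bigl(b(e^{iz_1}-1),Ez\bigr)\,,\qquad\gamma(s)=b^2e^{-2s}+1-b^2\,,\qquad\Gamma(s)=\operatorname{diag}(\gamma(s),1,\dots,1)\,.
\]
The map $\Psi$ is biholomorphic near $0$, and $\gamma>0>\gamma'$. We use the time variable $s$ defined by $t=\int_0^s\gamma$. For $v=v(x,s)\in\R^n$, we define
\[
q(v)=\gamma\diver v+\langle Se_1,v\rangle\qquad\text{ and }\qquad\mathcal Dv=\Gamma\partial_sv-\nabla q(v)+S\partial_1v\,,
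\]
where all derivatives are Euclidean.

\begin{lemma}[The equation near the model solution]\label{lem:model}
Let $v_0$ be smooth near $0\in\R^n$, with $v_0(0)=0$ and $Dv_0(0)=0$. Suppose that~\eqref{eq:MF} has a smooth solution near $x=0$, for small $t\geqslant0$, with initial datum $\Psi(x+iv_0(x))$. Then there is a smooth function $v$, defined near $x=0$ for small $s\geqslant0$, with $v(\cdot,0)=v_0$ and, for some constant $R$,
\begin{equation}\label{eq:ineq}
|\mathcal Dv|\leqslant R\bigl(|v|+|Dv|^2+|D^2v|^2\bigr)\,.
\end{equation}
\end{lemma}
\begin{proof}
By the inverse function theorem, near $(0,0)$ the solution can be reparametrized as $F=\Psi(x+iu(x,t))$, with $u(\cdot,0)=v_0$. Then $dF=d\Psi\,(I+iDu)$ and $\partial_tF=d\Psi\,(i\partial_tu)$. Writing $\partial_tF=dF(Z)+i\,dF(Y)$, we find $Y=(I+(Du)^2)^{-1}\partial_tu$. Moreover,
\begin{align*}
\theta&=x_1+\arg\det(I+iDu)+\text{constant}\,,\\
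g&=\Gamma(u_1)+S\,Du+(S\,Du)^T+(Du)^T\,\Gamma(u_1)\,Du\,.
\end{align*}
The flow equation says that $Y=g^{-1}\nabla\theta$. For $v=u-se_1$, it becomes
\[
\partial_sv=\gamma(s)\bigl(I+(Dv)^2\bigr)g^{-1}\bigl(e_1+\nabla\arg\det(I+iDv)\bigr)-e_1\,.
\]
In particular $v=0$ is a solution. To first order in $v$, we have $\arg\det(I+iDv)=\diver v$ and
\[
(g-\Gamma(s))e_1=\gamma'v_1e_1+S\partial_1v-\nabla\langle Se_1,v\rangle\,.
\]
Multiplying the equation by $\Gamma(s)$ and expanding, we get
\[
\mathcal Dv=-\gamma'v_1e_1+O\bigl(|v|^2+|Dv|^2+|D^2v|^2\bigr)
\]
near $(0,0)$, where $v$ and $Dv$ are small.
\end{proof}

The following estimate is local in space and loses no derivatives. For $0<T\leqslant1$ and a ball $U\subset\R^n$, we denote by $\|\cdot\|_U$ the norm of $L^2(U\times[0,T])$, and we set
\[
\tau=T^{-5/4}\qquad\text{ and }\qquad[w]_U=\|\partial_sw\|_U+T^{-1/8}\|\diver w\|_U\,.
\]

\begin{lemma}[Weighted estimate]\label{lem:weighted}
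Let $U'\Subset U$ be balls. Let $w:\overline U\times[0,T]\to\R^n$ be smooth and vanish at $s=0$ and $s=T$, and set $f=\mathcal Dw+\tau\Gamma w$. Then
\[
[w]_{U'}\leqslant C\bigl(T^{1/8}[w]_U+\|f\|_U\bigr)\,,
\]
with $C$ independent of $T$ and $w$.
\end{lemma}
\begin{proof}
Write $w_s=\partial_sw$ and $q=q(w)$, and take $\chi\in C_c^\infty(U)$ equal to one on $U'$. Since $w$ vanishes at $s=0$,
\begin{equation}\label{eq:poincare}
\|w\|_U\leqslant T\|w_s\|_U\leqslant T[w]_U\,.
\end{equation}
We multiply the definition of $f$ by $\chi^2w_s$ and integrate over $U\times[0,T]$. Integration by parts gives
\begin{align*}
\tau\int\chi^2\langle\Gamma w,w_s\rangle&=-\frac\tau2\int\chi^2\gamma'w_1^2\,,\\
-\int\chi^2\langle\nabla q,w_s\rangle&=-\frac12\int\chi^2\gamma'(\diver w)^2-\int\chi^2\langle Se_1,w_s\rangle\diver w+2\int\chi q\langle\nabla\chi,w_s\rangle\,,\\
\int\chi^2\langle S\partial_1w,w_s\rangle&=\int\chi\,\partial_1\chi\,\langle Sw_s,w\rangle\,.
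\end{align*}
The last line follows from $2\langle S\partial_1w,w_s\rangle=\partial_s\langle S\partial_1w,w\rangle-\partial_1\langle Sw_s,w\rangle$. The two terms containing $\gamma'$ are nonnegative, and each of the others contains the factor $\chi w_s$. As $\Gamma$ is positive definite, we conclude that
\begin{equation}\label{eq:first}
\|\chi w_s\|_U\leqslant C\bigl(\|f\|_U+\|\diver w\|_U+\|w\|_U\bigr)\leqslant C\bigl(\|f\|_U+T^{1/8}[w]_U\bigr)\,.
\end{equation}

To estimate the divergence, we write
\[
\nabla(\chi q)=h+S\partial_1(\chi w)\,,\qquad\text{ where }\qquad h=\chi\bigl(\Gamma(w_s+\tau w)-f\bigr)+q\nabla\chi-(\partial_1\chi)Sw\,.
\]
By~\eqref{eq:poincare}, $\|h\|_U\leqslant C(T^{-1/4}[w]_U+\|f\|_U)$. Take the Fourier transform in $x$. The part of $\chi q$ with frequencies larger than $T^{-1/2}$ has norm at most $T^{1/2}\|h\|_U+C\|w\|_U$. Since
\[
\chi q=\gamma\diver(\chi w)-\gamma\langle\nabla\chi,w\rangle+\chi\langle Se_1,w\rangle\,,
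\]
the remaining part has norm at most $CT^{-1/2}\|w\|_U$. Using~\eqref{eq:poincare} again, we obtain
\[
\|\diver w\|_{U'}\leqslant C\bigl(\|\chi q\|_U+\|w\|_U\bigr)\leqslant CT^{1/4}\bigl([w]_U+\|f\|_U\bigr)\,.
\]
This and~\eqref{eq:first} prove the lemma.
\end{proof}

\begin{proposition}\label{prop:osc}
Let $U_0$ be a ball, let $\phi\in C_c^\infty(U_0)$ be real and not identically zero, and let $N,R\geqslant1$ be integers. Set
\[
\psi_\lambda=\phi(x)e^{i\lambda x_1}\nu\qquad\text{ and }\qquad v_\lambda=\lambda^{-N}\Re\psi_\lambda\,.
\]
If $\lambda$ is large enough, there is no smooth $v:\overline U_0\times[0,1/R]\to\R^n$ satisfying~\eqref{eq:ineq}, $\|v\|_{C^4}\leqslant R$ and $v(\cdot,0)=v_\lambda$.
\end{proposition}
\begin{proof}
Suppose that $v$ exists. The constants below do not depend on $\lambda$ or $v$. On every ball $U\subset U_0$, the Gagliardo--Nirenberg inequality~\cite{Nirenberg} gives
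\[
\|D^kv\|_{L^4(U)}^2\leqslant C_U\|v\|_{C^{2k}(U)}\|v\|_{L^2(U)}\qquad\text{ for }\qquad k=1,2\,.
\]
Hence~\eqref{eq:ineq} implies, at every time,
\begin{equation}\label{eq:linear}
\|\mathcal Dv\|_{L^2(U)}\leqslant C_U\|v\|_{L^2(U)}\,.
\end{equation}
Since $\nu_1=0$, we have $|\diver\psi_\lambda|\leqslant C$. Regarding $v_\lambda$ as independent of $s$, it follows that
\begin{equation}\label{eq:data}
|v_\lambda|+|\diver v_\lambda|\leqslant C\lambda^{-N}\qquad\text{ and }\qquad|\mathcal Dv_\lambda|\leqslant C\lambda^{1-N}\,.
\end{equation}

We first show that $v$ stays small for a short time. Take $\tau=c\lambda/2$ and $T=\tau^{-4/5}$, with $\lambda$ so large that $T\leqslant1/R$. Let $\beta$ be a smooth function equal to one on $[0,1/2]$, with $\beta(1)=0$, and set
\[
w=e^{-\tau s}\beta(s/T)(v-v_\lambda)\,.
\]
Then
\[
f=\mathcal Dw+\tau\Gamma w=e^{-\tau s}\bigl(\beta\,\mathcal Dv-\beta\,\mathcal Dv_\lambda+T^{-1}\beta'\,\Gamma(v-v_\lambda)\bigr)\,.
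\]
By~\eqref{eq:linear}, \eqref{eq:data} and~\eqref{eq:poincare}, and because $\tau T=\tau^{1/5}$,
\[
\|f\|_U\leqslant C\bigl(\|w\|_U+\tau^{-1/2}\lambda^{1-N}+T^{-1}e^{-\tau T/2}\bigr)\leqslant C\bigl(T[w]_U+\lambda^{1/2-N}\bigr)\,.
\]
As $T^{1/8}=\tau^{-1/10}$, Lemma~\ref{lem:weighted} gives
\[
[w]_{U'}\leqslant C\bigl(\lambda^{-1/10}[w]_U+\lambda^{1/2-N}\bigr)
\]
for any fixed balls $U'\Subset U\subset U_0$. Also $[w]_{U_0}\leqslant C\lambda$, by the bound on $v$. We iterate $10(N+1)$ times along a fixed chain of concentric balls, from $U_0$ to a ball $U_*$ containing the support of $\phi$, and get $[w]_{U_*}\leqslant C\lambda^{1/2-N}$. Set
\[
y(s)=\|v(s)\|_{L^2(U_*)}+\|\diver v(s)\|_{L^2(U_*)}\,.
\]
The definition of $[w]_{U_*}$, together with~\eqref{eq:poincare} and~\eqref{eq:data}, yields
\begin{equation}\label{eq:small}
\biggl(\int_0^{T/2}e^{-2\tau s}y(s)^2\,ds\biggr)^{1/2}\leqslant C\lambda^{2/5-N}\,.
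\end{equation}

We now test the equation against $\psi_\lambda$. Let $m(s)=\int v\cdot\overline{\psi_\lambda}\,dx$. Since $\Gamma\psi_\lambda=\psi_\lambda$,
\[
m'=\int\mathcal Dv\cdot\overline{\psi_\lambda}-\int q(v)\diver\overline{\psi_\lambda}-\int v\cdot\overline{S\partial_1\psi_\lambda}\,.
\]
The first two integrals are bounded by $Cy$. By~\eqref{eq:nu},
\[
S\partial_1\psi_\lambda=-c\lambda\psi_\lambda+c'\,\nabla(\phi e^{i\lambda x_1})+O(1)\,.
\]
Integrating the gradient term by parts, we find $|m'-2\tau m|\leqslant Cy$. The Cauchy--Schwarz inequality and~\eqref{eq:small} now give
\[
|m(0)|\leqslant e^{-\tau T}|m(T/2)|+C\int_0^{T/2}e^{-2\tau s}y(s)\,ds\leqslant Ce^{-\tau T}+C\tau^{-1/2}\lambda^{2/5-N}\leqslant C\lambda^{-N-1/10}\,.
\]
On the other hand, $\nu\cdot\nu=0$ gives $m(0)=\frac12\lambda^{-N}\int\phi^2$. This is a contradiction for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
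For $j\geqslant1$, let $U_j$ be the ball with center $2^{-j}e_1$ and radius $2^{-j-2}$. The closures of these balls are disjoint and do not contain $0$. We apply Proposition~\ref{prop:osc} on $U_j$, with any nonzero $\phi_j\in C_c^\infty(U_j)$, $N=j+1$ and $R=j$. We choose $\lambda_j$ so large that its conclusion holds and that the corresponding datum $v^{(j)}$ satisfies $\|v^{(j)}\|_{C^j}\leqslant2^{-j}$. The function $v_0=\sum_jv^{(j)}$ is smooth and vanishes to infinite order at $0$. So the germ
\[
F_\ell(x)=\Psi(x+iv_0(x))
\]
is a smooth totally real immersion with $F_\ell(0)=0$ and $dF_\ell(0)=\ell$.

Suppose that~\eqref{eq:MF} has a smooth solution near $x=0$ with initial datum $F_\ell$, and let $v$ be given by Lemma~\ref{lem:model}. For large $j$, the function $v$ is defined on $\overline U_j\times[0,1/j]$, has $C^4$ norm at most $j$ there, and satisfies~\eqref{eq:ineq} with $R=j$. Its initial value on $U_j$ is $v^{(j)}$. This contradicts the choice of $\lambda_j$.

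It remains to insert this germ into $F_*$. Take coordinates $x$ on $L$ centered at $p$, and holomorphic isometric coordinates on $M$ centered at $F_*(p)$. Choose a totally real $\ell$ with $\ell^*\oo\neq0$, as close as we wish to $dF_*(0)$. Let $F_\ell$ be the germ just constructed, written in these coordinates. With a cutoff function $\chi$ equal to one near $0$, set
\[
F_0=F_*+\chi(x/\delta)(F_\ell-F_*)\,.
\]
Then $\|F_0-F_*\|_{C^1}\leqslant C|\ell-dF_*(0)|+C_\ell\,\delta$. Hence $F_0$ is a totally real immersion, as close to $F_*$ as required, if we choose first $\ell$ and then $\delta$. Since $F_0=F_\ell$ near $p$, it has the stated property.
\end{proof}

On a closed almost K\"ahler manifold, symplectic curvature flow has a unique smooth short--time solution~\cite{ST}, and on a flat complex torus this solution is constant. Proposition~\ref{prop:lag} covers $n=1$, where every immersed curve is Lagrangian. Theorem~\ref{thm:surfaces} covers $n=2$. For $n\geqslant3$ we apply Theorem~\ref{thm:non} to the Lagrangian torus $\R^n/\mathbb Z^n\subset\C^n/\mathbb Z[i]^n$. This gives the answer to the question of Lotay and Pacini.

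\begin{corollary}[The coupled Maslov flow]
The Maslov flow coupled with symplectic curvature flow has a smooth short--time solution for every closed totally real submanifold of every closed almost K\"ahler $2n$--manifold if and only if $n\leqslant2$. In that case the solution is unique.
\end{corollary}

\end{document}
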